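\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large Fiedler's braid invariant from a companion matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
\medskip

\noindent A short proof is given of Morton's theorem that Fiedler's invariant of a braid appears in the first-order term, at $t=1$, of the characteristic polynomial of its Burau matrix. The proof uses only the chain rule and the characteristic polynomial of a companion matrix.

\medskip
\noindent{\bf AMS Classification numbers}\quad Primary: 57K10. Secondary: 20F36.

\medskip
\noindent{\bf Keywords:} Fiedler's invariant, closed braid, Burau matrix, companion matrix, Alexander polynomial.

\section{Introduction}

Fiedler's small state sum \cite{Fiedler} assigns a Laurent polynomial to each $n$-braid $\beta$ whose closure is a knot. Every crossing contributes one signed monomial, which records how the $n$ strings are shared between the two curves formed by smoothing it. Popescu \cite{Popescu} gives an account of the polynomial and of its use in studying exchange moves. Morton \cite{Morton} proved that it can be read from the coefficient of $h$ in $\det(I-xB(e^h))$, where $B(t)$ is the Burau matrix of $\beta$. His proof, the only one I know of, passes through the logarithm of the determinant to the traces of the powers $B(e^h)^m$, $1\le m<n$. It expands each of these as a sum of traces of products, and evaluates the terms by following strings through $\beta^m$, separately for the two signs of crossing.

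The aim of this note is to prove the same theorem by calculating the determinant directly. To first order the crossings can be varied one at a time, and when only one crossing is varied the Burau matrix is a companion matrix. Its characteristic polynomial then has three terms, and the middle one is Fiedler's monomial for that crossing. No logarithms, traces or powers of the braid are needed, and one calculation covers both signs and all the coefficients.

Several of the ideas have precedents. The reading of a row of the Burau matrix as a weighted choice of route at a crossing comes from Jones \cite{Jones}, and was developed by Lin, Tian and Wang \cite{LTW}. Burau matrices with a separate variable at each crossing occur, for example, in \cite{HK}. The nearest argument in spirit is that of Mellor \cite{Mellor}, who finds the writhe polynomial of a virtual knot in the first-order term of its Alexander polynomial, by expanding a determinant over sets of smoothed crossings. For pure braids the derivative $B'(1)$ itself has been determined by Shimizu and Yaguchi \cite{SY}. None of these results is used in the proof.

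\section{Burau matrices}

The conventions are those of \cite{Morton}. Fix a word
\[
\beta=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_k}^{\varepsilon_k},\qquad \varepsilon_r=\pm1,
\]
read down the page. The Burau matrix $B(t)$ is the product of one $n\times n$ matrix for each letter. The matrices for $\sigma_i$ and $\sigma_i^{-1}$ differ from the identity only in rows and columns $i,i+1$, where they have the blocks
\[
\begin{pmatrix}1-t&t\\1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&1\\t^{-1}&1-t^{-1}\end{pmatrix}.
\]

The two signs can be described together. Set $(p_r,q_r)=(i_r,i_r+1)$ if $\varepsilon_r=1$, and $(p_r,q_r)=(i_r+1,i_r)$ if $\varepsilon_r=-1$. Starting from the permutation matrix of the transposition $(p_r\;q_r)$, form $C_r(u)$ by the row operation
\begin{equation}\label{row}
\text{replace row $p_r$ by}\quad u\,(\text{row }p_r)+(1-u)\,(\text{row }q_r).
\end{equation}
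Comparison with the blocks above shows that
\[
B(t)=C_1(t^{\varepsilon_1})\cdots C_k(t^{\varepsilon_k}).
\]
Write $e_1,\ldots,e_n$ for the standard row vectors, and let $\pi$ be the permutation of $\beta$, so that the string starting in position $j$ at the top ends in position $\pi(j)$ at the bottom. Then row $j$ of $B(1)$ is $e_{\pi(j)}$.

We shall need one familiar determinant. The companion matrix $M$ with rows $e_2,\ldots,e_n,(c_1,\ldots,c_n)$ has
\begin{equation}\label{companion}
\det(I-xM)=1-c_nx-c_{n-1}x^2-\cdots-c_1x^n.
\end{equation}
To check this, add $x$ times column $j$ of $I-xM$ to column $j+1$, for $j=1,\ldots,n-1$ in turn. The result is lower triangular, and its diagonal consists of $1,\ldots,1$ followed by the stated polynomial.

\section{Fiedler's braid invariant}

Assume that $\beta$ closes to a knot, so that $\pi$ is an $n$-cycle. Smoothing the $r$th crossing deletes the $r$th letter and splits the closed braid into two curves. The one which passes the smoothed crossing in position $p_r$ is called the \emph{ascending string}. If it makes $m(r)$ turns about the axis then $1\le m(r)\le n-1$, and Fiedler's polynomial is
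\[
F_\beta(X)=\sum_{r=1}^k\varepsilon_rX^{2m(r)-n}.
\]

\begin{theorem}[Morton]
Suppose that the $n$-braid $\beta$ closes to a knot, and expand $\det(I-xB(e^h))=a_0(x)+a_1(x)h+O(h^2)$. Then $a_1(x)$ has the form $f_1x+\cdots+f_nx^n$, and
\[
F_\beta(x^{1/2})=(f_1x+\cdots+f_{n-1}x^{n-1})\,x^{-n/2}.
\]
Moreover $a_0(x)=1-x^n$ and $f_n=-w(\beta)$, where $w(\beta)=\sum_r\varepsilon_r$.
\end{theorem}

\noindent{\sl Proof:} Put $D(u_1,\ldots,u_k)=\det(I-xC_1(u_1)\cdots C_k(u_k))$. I claim that, with $u$ in the $r$th place,
\begin{equation}\label{one}
D(1,\ldots,1,u,1,\ldots,1)=1-(1-u)x^{m(r)}-ux^n.
\end{equation}
Given this, the chain rule applied to $\det(I-xB(e^h))=D(e^{\varepsilon_1h},\ldots,e^{\varepsilon_kh})$ yields
\[
a_1(x)=\sum_{r=1}^k\varepsilon_r\frac{\partial D}{\partial u_r}(1,\ldots,1)
=\sum_{r=1}^k\varepsilon_r\bigl(x^{m(r)}-x^n\bigr).
\]
Since $1\le m(r)\le n-1$, this is the assertion about $a_1(x)$. Setting $u=1$ in (\ref{one}) gives $a_0(x)$. (The empty word occurs only for $n=1$, where the theorem is immediate.)

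To prove (\ref{one}) we may take $r=1$, because a cyclic shift of the word alters neither the closed braid diagram nor the characteristic polynomial of the matrix product. Write $p=p_1$ and $q=q_1$. Row operations commute with multiplication on the right, so $M=C_1(u)C_2(1)\cdots C_k(1)$ is obtained from $B(1)$ by the operation (\ref{row}).

Now renumber the positions in their order along the knot, ending with $p$; this only conjugates $M$ by a permutation matrix. In the new numbering $p=n$, $q<n$ and $\pi(j)=j+1 \bmod n$. The rows of $M$ are therefore
\[
e_2,\ \ldots,\ e_n,\quad ue_1+(1-u)e_{q+1},
\]
and (\ref{companion}) gives $\det(I-xM)=1-(1-u)x^{n-q}-ux^n$.

Smoothing the first crossing interchanges the endpoints of the strings which start at $n$ and $q$, and leaves the others alone. So on successive turns the ascending string runs through the positions
\[
n\to q+1\to q+2\to\cdots\to n.
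\]
Thus $m(1)=n-q$, which proves (\ref{one}) and the theorem.

\section{Determination from an Alexander polynomial}

The passage to the Alexander polynomial is as in \cite{Morton}. Let $\Delta(t,x)$ be the Alexander polynomial of the link formed by the closure of $\beta$ and the axis, with $x$ the variable for the axis. It is known that $(1-x)\Delta(t,x)$ equals $\det(I-xB(t))$ up to a factor $\pm t^ax^b$; see \cite[Section 2]{Morton} and \cite[Theorem 1]{Multi}. As a polynomial in $x$ the determinant has constant term $1$, so it is recovered exactly on dividing $(1-x)\Delta(t,x)$ by its term of lowest degree in $x$. By Theorem 1 the derivative of this quotient with respect to $t$, at $t=1$, is
\[
x^{n/2}F_\beta(x^{1/2})-w(\beta)x^n.
\]

The calculation of section 3 also applies when the closure has several components, with $n_1,\ldots,n_\mu$ strings say. Let $n(r)$ be the number of strings in the component which enters the $r$th crossing in position $p_r$, and group the rows and columns of $M$ by component. If the crossing involves just this component, then $M$ is the direct sum of a companion matrix as above, of size $n(r)$, and cyclic permutation matrices. If it involves two components, then $M$ is block triangular and the entry $1-u$ lies outside the diagonal blocks, so it drops out of the determinant. Hence
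\[
\frac{\partial D}{\partial u_r}(1,\ldots,1)=\frac{y_r-x^{n(r)}}{1-x^{n(r)}}\prod_{l=1}^{\mu}(1-x^{n_l}),
\]
where $y_r=x^{m(r)}$ in the first case and $y_r=0$ in the second. On putting $u_r=e^{\varepsilon_rh_j}$ whenever component $j$ passes over at the $r$th crossing, the coefficient of $h_j$ in $D$ becomes the signed sum of these expressions over the overcrossings of component $j$. This is the kind of sum anticipated for coloured Burau matrices in \cite[Section 4]{Morton}.

\begin{thebibliography}{9}

\bibitem{Fiedler} T. Fiedler, A small state sum for knots, {\sl Topology} 32 (1993), 281--294.

\bibitem{HK} M. Harper and B.-M. Kohli, A coupled determinant model for the Links--Gould invariant, arXiv:2610.18803.

\bibitem{Jones} V. F. R. Jones, Hecke algebra representations of braid groups and link polynomials, {\sl Ann. of Math.} 126 (1987), 335--388.

\bibitem{LTW} X.-S. Lin, F. Tian and Z. Wang, Burau representation and random walk on string links, arXiv:q-alg/9605023.

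\bibitem{Mellor} B. Mellor, Alexander and writhe polynomials for virtual knots, arXiv:1601.07153.

\bibitem{Morton} H. R. Morton, The Burau matrix and Fiedler's invariant for a closed braid, {\sl Topology Appl.} 95 (1999), 251--256; arXiv:math/9801034.

\bibitem{Multi} H. R. Morton, The multivariable Alexander polynomial for a closed braid, arXiv:math/9803138.

\bibitem{Popescu} R. Popescu, Exchange moves and Fiedler polynomial, arXiv:0709.4465.

\bibitem{SY} A. Shimizu and Y. Yaguchi, The crossing matrix and the Burau matrix of pure braids, arXiv:2608.29147.

\end{thebibliography}

\end{document}
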